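\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\nf}{\mathfrak{nf}}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\ov}{\overline}

\title{Walls, heights and normal forms of powers in surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the surface group with its symmetric presentation
$$\pi_1(\Sigma_g)=\left\langle c_1,\dots,c_{2g}\mid c_1\cdots c_{2g}c_1^{-1}\cdots c_{2g}^{-1}\right\rangle .$$
Wang, Zhang and Zhao proved, by a long case analysis of a rewriting system, that the length-lexicographical normal forms of the powers of a nontrivial element $x$ satisfy
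$$\nf(x^k)=\ov{LW^{k-2}R}\qquad (k\geq 2).$$
We give a short geometric proof, which shows that $\ov L$ and $\ov R$ may be taken to be the two halves of $\nf(x^2)$. We also recover their word length formulae and their explicit description of the three words.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Word length in surface groups can often be computed exactly, because the Cayley graph is a tiling of the hyperbolic plane. Erlandsson \cite{Er19} expressed it as an intersection number with a system of curves; Gu and Zhao \cite{GZ22} found a complete rewriting system for the symmetric presentation; Wang, Zhang and Zhao \cite{WZZ25} used that system to determine the normal forms of powers; Wang and Zhang \cite{WZ26} extended the analysis to lengths of conjugators. This paper gives a short proof of the main theorem of \cite{WZZ25}.

\subsection{Motivation}
In a free group, the reduced word of a nontrivial element is $YXY^{-1}$ with $X$ cyclically reduced, and that of its $k$-th power is $YX^kY^{-1}$. The reason is visible in the Cayley tree: all geodesics from a negative power to a positive power pass through one vertex, the projection of $1$ to the axis.

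For surface groups, the only proof of the analogous statement that we know of is that of \cite{WZZ25}. It starts from the Gr\"obner--Shirshov basis of \cite{GZ22} and follows every possible reduction of the square of an irreducible word. There are five cases, many subcases and three exceptional families \cite[Sections 3--5 and Appendix A]{WZZ25}. We show that the explanation for the tree remains valid: the paths that spell normal forms from negative to positive powers have a common vertex.

\subsection{Normal forms and word lengths of power elements}
Let $g\geq 2$, and let
\begin{equation}\label{eq pres}
G=\pi_1(\Sigma_g)=\left\langle c_1,\dots,c_{2g}\mid c_1\cdots c_{2g}c_1^{-1}\cdots c_{2g}^{-1}\right\rangle .
\end{equation}
Words are compared first by length and then lexicographically, using
\begin{equation}\label{eq order}
c_{2g}^{-1}\succ\cdots\succ c_1^{-1}\succ c_1\succ\cdots\succ c_{2g}.
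\end{equation}
The \emph{normal form} $\nf(x)$ of $x\in G$ is the least word representing $x$, and $|x|$ is its length. As in \cite{WZZ25}, an overline distinguishes a word from the element it represents. The next two statements are \cite[Theorems 1.1 and 1.2]{WZZ25}, with one sentence added to the first.

\begin{thm}\label{thm nf}
Let $G$ have the presentation \eqref{eq pres} and the order \eqref{eq order}. For each $1\neq x\in G$ there are words $\ov L,\ov W,\ov R$ such that
$$\nf(x^k)=\ov{LW^{k-2}R}\qquad\text{for all }k\geq 2 .$$
One may take $\ov L$ and $\ov R$ to be the first and second halves of $\nf(x^2)$.
\end{thm}

\begin{thm}\label{thm length}
Let $G$ have the presentation \eqref{eq pres}. Each $1\neq x\in G$ satisfies
\begin{enumerate}
\item $|x^2|>|x|$;
\item $|x^k|=(k-1)(|x^2|-|x|)+|x|$ for all $k\geq 1$;
\item $\lim_{k\to\infty}|x^k|/k=|x^2|-|x|$.
\end{enumerate}
\end{thm}

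Theorem \ref{thm nf} has a more precise form \cite[Theorem 4.4]{WZZ25}, which builds the three words from $\nf(x)$ by two cyclic permutations. We prove it in full as Theorem \ref{thm explicit}.

\subsection{Ideas of the proof and earlier work}
The proof of Theorem \ref{thm nf} rests on two observations, which we have not found in the literature.
\begin{itemize}
\item There is a homomorphism $G\to\Z$, the height, such that the path spelling a normal form is at every moment the highest of all geodesics with its endpoints (Lemma \ref{lem height}).
\item The geodesics from $x^{-i}$ to $x^j$ have a cross-section that is the same for all $i,j\geq1$ (Proposition \ref{prop key}).
\end{itemize}
The highest vertex of this cross-section is the common vertex we need.

The other ingredients are known. Counting walls to compute word length is classical for Coxeter groups \cite{Da08}, and our walls are the lifts of the curves in \cite{Er19}. The walls crossing an axis are the essential walls of \cite{CM13,Ma14}. Lemma \ref{lem length} is in substance the displacement formula for automorphisms of trees \cite[I.6.4]{Se80}, summed over the $2g$ trees dual to the walls. Our upward flips are the rules $D_{(3)}$--$D_{(6)}$ of \cite[Theorem 3.2]{GZ22}; their confluence on geodesic words also follows from that theorem, but we prove it directly. Heights that move monotonically under flips are familiar from tilings \cite{Th90}. Cutting a loop out of a curve that winds twice around an annulus, as we do in Section \ref{sect explicit}, is a classical device in the study of minimal geodesics \cite{Mo24}.

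We use no result of \cite{WZZ25} or \cite{GZ22}. Apart from elementary plane geometry and topology, we quote only the textbook facts on Coxeter groups in Lemma \ref{lem walls}(1),(2), and Newman's lemma.

\subsection{Organization of the paper}
Section \ref{sect prelim} introduces walls and heights. Section \ref{sect discs} describes how one element moves the walls. In Section \ref{sect proofs} we state the key Proposition \ref{prop key} and prove Theorems \ref{thm nf} and \ref{thm length}. The proposition is proved in Section \ref{sect key}. Section \ref{sect explicit} treats the precise form of Theorem \ref{thm nf}.

\section{Preliminaries}\label{sect prelim}

The presentation \eqref{eq pres} and the order \eqref{eq order} are fixed from now on. We use the following notation.

\begin{center}
\begin{tabular}{ll}
\hline
Notation & Meaning\\
\hline
$\Gamma$ & the Cayley graph, with an edge from $u$ to $uc_i$ for all $u\in G$ and all $i$\\
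$d(u,v)$ & the distance $|u^{-1}v|$ in $\Gamma$\\
$I_t(a,b)$ & the $t$-th slice between $a$ and $b$\\
$\omega(v)$ & the height of $v$\\
\hline
\end{tabular}
\end{center}

\subsection{Basic definitions}
A word is \emph{irreducible} if it is a normal form, and \emph{cyclically irreducible} if all its cyclic permutations are irreducible. Subwords of irreducible words are irreducible, since lowering a subword lowers the whole word. A \emph{geodesic} always means a shortest edge path in $\Gamma$.

\begin{defn}[Normal Path and Slice]
The \emph{normal path} from $a$ to $b$ is the geodesic that starts at $a$ and spells $\nf(a^{-1}b)$. For $0\leq t\leq d(a,b)$, the \emph{slice}
$$I_t(a,b):=\{v\in G\mid d(a,v)=t,\ d(v,b)=d(a,b)-t\}$$
is the set of vertices reached at time $t$ by geodesics from $a$ to $b$.
\end{defn}

\subsection{Walls}
Build $\Sigma_g$ by gluing opposite sides of a regular hyperbolic $4g$-gon with angles $\pi/(2g)$. Then $G$ acts on $\HH$ by hyperbolic translations, and $\Gamma$ is the $1$-skeleton of a tiling by such polygons. We call them \emph{faces}; $G$ permutes them transitively.

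Joining the centres of adjacent faces gives the dual tiling. Its tiles, the \emph{chambers}, are again regular $4g$-gons with angles $\pi/(2g)$, of area $4\pi(g-1)$. Their sides line up into a locally finite family of complete hyperbolic lines, the \emph{walls}. A wall runs through each face it meets from the midpoint of one edge to the midpoint of the opposite edge.

By the form of the relator, opposite edges of a face carry the same generator and point to the same side of this wall. Hence all edges crossing a wall carry one generator, its \emph{type}, and point to one side, its \emph{positive side}. The action of $G$ preserves types and positive sides. Walls meet only at centres of faces, and exactly one wall of each type passes through each centre.

A \emph{flip} changes a path that runs along half of the boundary of a face by sending it along the other half.

\begin{lem}\label{lem walls}
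\begin{enumerate}
\item $d(u,v)$ is the number of walls separating $u$ from $v$. Hence $v$ lies on a geodesic from $a$ to $b$ if and only if no wall separates $v$ from both $a$ and $b$.
\item Any two geodesics with the same endpoints are connected by a sequence of flips.
\item If $H$ is a wall and $y\in G$, then $H$ and $yH$ are equal or disjoint.
\item At most one wall crosses both of two given disjoint walls.
\end{enumerate}
\end{lem}

\begin{proof}
The reflections in the sides of a chamber generate a Coxeter group acting simply transitively on chambers \cite[Theorem 6.4.3]{Da08}. Its Cayley graph is $\Gamma$ with different labels, and its braid moves are the flips. So (1) is the usual formula for length in a Coxeter group \cite[Chapters 3--4]{Da08}. Item (2) is the theorem of Matsumoto and Tits that any two reduced expressions of an element are connected by braid moves \cite[Theorem 3.4.2]{Da08}.

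Item (3) holds because $H$ and $yH$ have the same type. If (4) failed, the four walls involved would enclose a triangle or a quadrilateral. This polygon would have area less than $2\pi$ and yet contain a chamber.
\end{proof}

\subsection{Heights}

\begin{defn}[Height]
The \emph{height} is the homomorphism $\omega:G\to\Z$ with $\omega(c_i)=4g^2+i$.
\end{defn}

\begin{lem}\label{lem height}
Every slice $I_t(a,b)$ has a unique highest vertex, and the normal path from $a$ to $b$ passes through it.
\end{lem}

\begin{proof}
Half of the boundary of a face spells a \emph{half-relator} $\ov{b_1\cdots b_{2g}}$, that is, $2g$ consecutive letters of the cyclic word $\ov{c_1\cdots c_{2g}c_1^{-1}\cdots c_{2g}^{-1}}$, read forwards or backwards. A flip replaces it by its reversal $\ov{b_{2g}\cdots b_1}$. If $b_1\succ b_{2g}$, call the half-relator \emph{bad} and the flip \emph{upward}.

\smallskip
\emph{Step 1: upward flips turn every geodesic into the normal path.}
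Two bad half-relators in a geodesic word cannot overlap. Indeed, the $4g$ letters of the relator are distinct. So if two overlapping half-relators are read in the same direction, the path follows $2g+1$ consecutive edges of a face and is not geodesic. If they are read in opposite directions, they share just one letter and form $\ov{b_1\cdots b_{2g}\cdots b_1}$; then only one of them is bad.

Thus any two upward flips available in a geodesic commute. Each lowers the word lexicographically, so every sequence of them terminates. By Newman's lemma \cite{Ne42}, a terminating, locally confluent system has exactly one terminal object in each equivalence class. The geodesics from $a$ to $b$ form one class by Lemma \ref{lem walls}(2), and the normal path is terminal.

\smallskip
\emph{Step 2: an upward flip raises every vertex that it moves.}
We must show that in a bad half-relator the last $j$ letters have greater total height than the first $j$, for $0<j<2g$. By \eqref{eq order}, a bad half-relator is $\ov{c_1\cdots c_{2g}}$, or $\ov{c_{2g}^{-1}\cdots c_1^{-1}}$, or a nonempty block of negative letters followed by a nonempty block of positive letters. In the first two cases the heights of the letters strictly increase. In the third, the last $j$ letters include more positive letters than the first $j$. The difference in height is then at least $2\cdot4g^2-2(1+\cdots+2g)>0$.

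\smallskip
Given $v\in I_t(a,b)$, apply Step 1 to a geodesic through $v$. By Step 2, the vertex reached at time $t$ by the normal path is either $v$ or strictly higher than $v$.
\end{proof}

\section{Central and lateral half-discs}\label{sect discs}

Fix $1\neq x\in G$, and use the upper half-plane model in which $x$ acts as $z\mapsto\lambda z$ with $\lambda>1$. The axis of $x$ may be a wall, but it never separates two points of one $\langle x\rangle$-orbit. No other wall ends at $0$ or $\infty$, since its translates would accumulate on the axis.

So every other wall is a semicircle bounding an open Euclidean half-disc, whose \emph{base} is an open interval of $\mathbb R$ with nonzero endpoints. From now on, a \emph{half-disc} means one of these. If two half-discs meet, so do their bases. One half-disc contains another exactly when the same is true of their bases.

\begin{defn}[Central and Lateral]
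A half-disc is \emph{central} if its base contains $0$, and \emph{lateral} otherwise. Let $\tau$ be the number of $\langle x\rangle$-orbits of central half-discs. Let $\delta(v)$ be the number of lateral half-discs containing the vertex $v$, and put $\delta:=\delta(1)$.
\end{defn}

\begin{lem}\label{lem discs}
Let $D$ be a half-disc and $v$ a vertex.
\begin{enumerate}
\item If $D$ is central, then $x^{-1}D\subsetneq D$, and there is an integer $N$ such that $x^nv\in D$ exactly when $n\leq N$.
\item If $D$ is lateral, then the bases of the half-discs $x^nD$ are pairwise disjoint and are arranged along $\mathbb R$ monotonically in $n$. In particular, $x^nv\in D$ for at most one $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is clear, as $x$ is a dilation about $0$. In (2), the bases are $(\lambda^ns,\lambda^nt)$ with $s,t$ of the same sign, so none contains another. If two overlapped, the corresponding walls would cross, contrary to Lemma \ref{lem walls}(3).
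\end{proof}

\begin{lem}\label{lem length}
We have $1\leq\tau<\infty$, and
$$d(v,x^kv)=k\tau+2\delta(v)\qquad\text{for all }v\in G\text{ and }k\geq1 .$$
In particular, $|x^k|=k\tau+2\delta$, and every conjugate of $x$ has length at least $\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{lem walls}(1), we must count the half-discs containing exactly one of $v$ and $x^kv$. By Lemma \ref{lem discs}, each orbit of central half-discs contributes $k$. Each of the two vertices lies in $\delta(v)$ lateral half-discs, and no lateral half-disc contains both. This proves the formula, and shows that $\tau$ and $\delta(v)$ are finite. Since $x$ has infinite order, $|x^k|$ is unbounded, so $\tau\geq1$.
\end{proof}

\section{Proofs of Theorem \ref{thm nf} and Theorem \ref{thm length}}\label{sect proofs}

We keep $x$, $\tau$ and $\delta$ as above. The following proposition is proved in Section \ref{sect key}.

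\begin{prop}\label{prop key}
If a vertex $v$ satisfies
\begin{equation}\label{eq key}
d(v,x^n)=|n|\tau+\delta
\end{equation}
for one negative and one positive integer $n$, then it satisfies \eqref{eq key} for all $n\neq0$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{thm nf}}]
For $i,j\geq1$, Lemma \ref{lem length} gives $d(x^{-i},x^j)=(i\tau+\delta)+(j\tau+\delta)$. So the slice $I_{i\tau+\delta}(x^{-i},x^j)$ consists of the vertices satisfying \eqref{eq key} for $n=-i$ and $n=j$. By Proposition \ref{prop key}, it does not depend on $i$ and $j$. By Lemma \ref{lem height}, its highest vertex $m$ lies on the normal path from $x^{-i}$ to $x^j$ for all $i,j\geq 1$.

Let $k\geq2$ and $0<i<k$. Taking $j=k-i$ and translating by $x^i$, we see that the normal path from $1$ to $x^k$ is at $x^im$ at time $i\tau+\delta$. Cut this path at $xm,x^2m,\dots,x^{k-1}m$. The pieces spell irreducible words, so $\nf(x^k)=\ov{LW^{k-2}R}$ with
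\begin{equation}\label{eq LWR}
\ov L=\nf(xm),\qquad \ov W=\nf(m^{-1}xm),\qquad \ov R=\nf(m^{-1}x).
\end{equation}
Here $|\ov L|=|\ov R|=\tau+\delta$ and $|\ov W|=\tau$.
\end{proof}

\begin{exam}
Let $g=2$ and $x=c_2c_3c_4c_2c_3c_1$, which belongs to the exceptional type $\mathfrak A$ of \cite{WZZ25}. One flip gives $\nf(x^2)$, and we find $m=c_1^{-1}c_4$ and
$$\nf(x^k)=\ov{c_2c_3c_4c_2c_3c_4\,(c_3c_2c_4c_3c_2c_1)^{k-2}\,c_3c_2c_1c_2c_3c_1}.$$
\end{exam}

\begin{proof}[\textbf{Proof of Theorem \ref{thm length}}]
By Lemma \ref{lem length}, $|x^k|=k\tau+2\delta$ for all $k\geq1$. Hence $|x^2|-|x|=\tau\geq1$, and the three formulae follow.
\end{proof}

\section{Proof of Proposition \ref{prop key}}\label{sect key}

Suppose that \eqref{eq key} holds for $n=-i$ and $n=j$, where $i,j\geq1$, and put $a=x^{-i}$ and $b=x^j$. Then $d(a,v)+d(v,b)=d(a,b)$, so
\begin{equation}\label{eq between}
\text{no wall separates $v$ from both $a$ and $b$.}
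\end{equation}
Let $\FF$ be the set of walls separating $\{a,1\}$ from $\{v,b\}$, and $\BB$ the set of walls separating $\{a,v\}$ from $\{1,b\}$. By \eqref{eq key} and Lemma \ref{lem length},
$$d(a,v)+d(1,b)-d(a,1)-d(v,b)=0 .$$
A wall contributes $2$ to the left side if it is in $\FF$, $-2$ if it is in $\BB$, and $0$ otherwise. Hence
$$|\FF|=|\BB| .$$
Moreover, every wall of $\FF$ crosses every wall of $\BB$, because together they separate the four points $a,1,v,b$ from one another.

We claim that \emph{no wall separating $1$ from $v$ separates two positive powers of $x$}. Suppose that $H$ is such a wall. It is not the axis, and its half-disc $D$ contains a positive power of $x$. We apply Lemma \ref{lem discs}.

\smallskip
\textbf{Case (1). $D$ is central.}
Then $x\in D$, so $a,1\in x^{-1}D\subset D$. Thus $v\notin D$, and $b\notin D$ by \eqref{eq between}. So the disjoint walls $H$ and $x^{-1}H$ both belong to $\FF$. Hence $\BB$ contains at least two walls, each crossing both of them. This contradicts Lemma \ref{lem walls}(4).

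\smallskip
\textbf{Case (2). $D$ is lateral.}
Then $D$ contains only one power of $x$, so $a,1\notin D$. Thus $v\in D$, and $b\in D$ by \eqref{eq between}. So $H\in\FF$, and there is a wall in $\BB$; let $E$ be its half-disc. A half-disc containing $1$ and $b$ is central and also contains $a$. Therefore $a,v\in E$ and $1,b\notin E$.

Now $E$ meets $x^{-i-j}D$ at $a$ and meets $D$ at $v$. So the base of $E$ meets the bases of these two half-discs, and contains the base of $x^{-j}D$, which lies between them. Hence $1\in x^{-j}D\subset E$, a contradiction.

\smallskip
This proves the claim. The difference $d(v,x^n)-d(1,x^n)$ depends only on the position of $x^n$ relative to the walls separating $1$ from $v$. By the claim, it is the same for all $n\geq1$. It equals $-\delta$ for $n=j$, so \eqref{eq key} holds for all $n\geq1$.

For $n\leq-1$, apply the same argument to $x^{-1}$, which has the same $\tau$ and $\delta$ because $|x^{-k}|=|x^k|$. \qed

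\section{The explicit form of Theorem \ref{thm nf}}\label{sect explicit}

We need one more lemma, which compares geodesics for $x$ with geodesics for $x^2$.

\begin{lem}\label{lem cover}
If a vertex $u$ lies on a geodesic from $1$ to $x$, then it lies on a geodesic from $x^{-1}$ to $x$ or on a geodesic from $1$ to $x^2$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem walls}(1), one wall separates $\{u,1\}$ from $\{x^{-1},x\}$, and another separates $\{u,x\}$ from $\{1,x^2\}$. By Lemma \ref{lem discs}, their sides containing $u$ are lateral half-discs. Call them $D$ and $xE$ respectively.

Then $D$ meets the disjoint half-discs $E$ and $xE$, at $1$ and at $u$. It contains neither: we have $x\in xE\setminus D$, and $E\subset D$ would give $u\in xD\cap D=\emptyset$. So the wall $\partial D$ has one end in the base of $E$ and the other in the base of $xE$. In particular, it crosses both $\partial E$ and $x\partial E$.

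The two crossing points are centres of faces, so some $y\in G$ carries the first to the second. Only one wall of each type passes through a centre, and $G$ preserves positive sides. Hence $yD=D$ and $yE=xE$. Since $y$ preserves the orientation and $D$, it fixes both ends of $\partial D$. The end in the base of $E$ therefore lies in the base of $xE$ as well, a contradiction.
\end{proof}

The following is \cite[Theorem 4.4]{WZZ25}; the indices $i$ and $j$ there are the lengths of $\ov{X_1}$ and $\ov P$.

\begin{thm}\label{thm explicit}
Let $1\neq x\in G$, and write $\nf(x)=\ov{YXY^{-1}}$ with $\ov X$ cyclically freely reduced. There are factorizations
$$\ov X=\ov{X_1X_2},\qquad \nf(X_2X_1)=\ov{PQ},$$
with $\ov{X_1}$ and $\ov P$ nonempty, such that $\ov W=\nf(QP)$ is cyclically irreducible, $|\ov W|=|\ov{PQ}|\geq1$, and
$$\nf(x^k)=\ov{Y\nf(X^k)Y^{-1}}=\ov{YX_1\,P\,W^{k-2}\,Q\,X_2Y^{-1}}\qquad\text{for all }k\geq2 .$$
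\end{thm}

\begin{proof}
\emph{Step 1: cutting a loop out of $\nf(x^2)$.}
In the normal path from $1$ to $x^2$, choose a shortest subpath of positive length whose endpoints lie in one $\langle x\rangle$-orbit. Say it runs from $w$ to $x^nw$, where $n\neq0$, and let $\nf(x^2)=\ov{AUB}$ be the corresponding factorization. By minimality, the subpath projects to a simple closed curve in the annulus $\HH/\langle x\rangle$. So $n=\pm1$. The word $\ov{AB}$ represents $x^{2-n}$, and $|x^3|>|x^2|$, so $n=1$.

By Lemma \ref{lem length},
$$\tau+|x|=|x^2|=|\ov U|+|\ov{AB}|\geq\tau+2\delta(w)+|x| .$$
Hence $\delta(w)=0$, $|\ov U|=\tau$, and $\ov{AB}$ spells a geodesic from $1$ to $x$ through $w$.

\smallskip
\emph{Step 2: $\ov{AB}=\nf(x)$.}
Let $u$ be the highest vertex of the slice between $1$ and $x$ that contains $w$. The normal path from $1$ to $x^2$ contains $w$ and $xw$, so the normal path from $x^{-1}$ to $x$ also contains $w$. By Lemma \ref{lem cover}, $u$ lies on a geodesic with the same endpoints as one of these two paths. It lies in the same slice as $w$, because $d(1,u)=d(1,w)$ and $d(u,x)=d(w,x)$. Lemma \ref{lem height} gives $\omega(w)\geq\omega(u)$, and hence $w=u$. So the normal path from $1$ to $x$ passes through $w$, and it spells $\ov{AB}$.

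\smallskip
\emph{Step 3: reading off the words.}
As $\delta(w)=0$, the vertex $w$ lies outside the $\delta$ lateral half-discs containing $1$ and the $\delta$ containing $x$. So $|\ov A|,|\ov B|\geq\delta$. As $X$ is conjugate to $x$, we have $|\ov X|\geq\tau$, and so $|\ov Y|\leq\delta$. Therefore
$$\ov A=\ov{YX_1},\qquad\ov B=\ov{X_2Y^{-1}},\qquad\ov X=\ov{X_1X_2}.$$
Since $U=A^{-1}xA=BA=X_2X_1$ in $G$, we have $\ov U=\nf(X_2X_1)$.

Since $|\ov A|+|\ov B|=\tau+2\delta$, we also have $|\ov A|,|\ov B|\leq\tau+\delta$. So the midpoint of $\nf(x^2)$ divides $\ov U$ as $\ov{PQ}$, and the words \eqref{eq LWR} are
$$\ov L=\ov{AP},\qquad\ov R=\ov{QB},\qquad\ov W=\nf(L^{-1}xL)=\nf(QP).$$
Thus $\nf(x^k)=\ov{YX_1PW^{k-2}QX_2Y^{-1}}$ and $|\ov W|=\tau=|\ov{PQ}|$. The subword between $\ov Y$ and $\ov{Y^{-1}}$ is irreducible and represents $X^k$, so it is $\nf(X^k)$. Every cyclic permutation of $\ov W$ is a subword of $\nf(x^4)$, so $\ov W$ is cyclically irreducible.

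It remains to make $\ov{X_1}$ and $\ov P$ nonempty. If $\ov{X_1}$ is empty, then $|\ov A|=\delta$, so $\ov Q$ is empty and $\ov P=\ov W=\ov X$; we then interchange $\ov{X_1}$ and $\ov{X_2}$. If $\ov P$ is empty, then $\ov W=\ov Q$, and we interchange $\ov P$ and $\ov Q$.
\end{proof}

\end{document}
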